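\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\VinBun}{VinBun}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sign}{sign}
\newcommand{\barBun}{\overline{\Bun}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\BA}{\mathbb A}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}
\newcommand{\fsl}{\mathfrak{sl}}
\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus

\newtheorem{theorem}[subsubsection]{Theorem}
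\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Picard-Lefschetz oscillators via point counting]{Picard-Lefschetz oscillators for $\SL_2$ \\ via point counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\SL_2$ and let $\VinBun_G\to\BA^1$ be the Drinfeld-Lafforgue-Vinberg degeneration of the moduli stack of $G$-bundles on a curve. Schieder has expressed the associated graded of its nearby cycles, with the action of the Lefschetz-$\fsl_2$, in terms of Picard-Lefschetz oscillators. We give a short proof of his theorem. Each singularity of the family is a cone, and the Frobenius trace of the nearby cycles at its vertex is found by counting coprime pairs of polynomials. The oscillators have the same traces. Purity and a multiplicity-one property then turn this equality of functions into an $\fsl_2$-equivariant isomorphism of Weil sheaves. The proof uses no induction on the defect, no factorization structures on sheaves, and no previous results on Zastava spaces.
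\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

\subsubsection{The degeneration $\VinBun_G$}
Let $X$ be a smooth projective curve over a finite field, and let $G=\SL_2$. A point of the stack $\VinBun_G$ is a non-zero map $\varphi\colon E_1\to E_2$ between two rank $2$ bundles on $X$ with trivialized determinants. The function $\det\varphi$ makes $\VinBun_G$ a family over $\BA^1$ with general fiber $\Bun_G$. The family is a $\BG_m$-bundle over Drinfeld's compactification of the diagonal of $\Bun_G$, and its singularities were first studied by Schieder \cite{Sch1}. At a point of the special fiber they are controlled by the divisor of zeroes of $\varphi$, the \emph{defect divisor}.

\subsubsection{Main theorem about nearby cycles}
Let $\Psi$ be the nearby cycles sheaf of this family. The main theorem of \cite{Sch1} is an isomorphism
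$$\gr\Psi\ \cong\ \bigoplus_{(n_1,k,n_2)}\bar f_{n_1,k,n_2,*}\,\widetilde\CP_{n_1,k,n_2}$$
which is equivariant for the Lefschetz-$\fsl_2$. The maps $\bar f_{n_1,k,n_2}$ resolve the closures of the loci of constant defect. The sheaf $\widetilde\CP_{n_1,k,n_2}$ is pulled back from a perverse sheaf on the symmetric power $X^{(k)}$, the \emph{Picard-Lefschetz oscillator}, which is built from the standard representation of $\fsl_2$. The precise statement is Theorem~\ref{main} below. The purpose of this article is to give a simpler proof of it, in all characteristics and including the Weil structures.

\subsection{Proof via point counting}

Consider a point of the special fiber over a field with $Q$ elements. Let $D=\sum n_x x$ be its defect divisor, and put $Q_x=Q^{\deg x}$. The proof has three steps.

\subsubsection{The left hand side}
Up to a smooth factor, the family near this point is the cone given by the congruences
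$$b_x(u)\,c_x(u)\ \equiv\ t \pmod{a_x(u)},$$
one for each point $x$ of $D$, where $a_x$ is a monic polynomial of degree $n_x$. For $t\neq0$ the congruence amounts to the coprimality of $a_x$ and $b_x$, which has probability $1-Q_x^{-1}$. Poincar\'e duality inverts $Q_x$. So, up to a normalizing constant, the trace of Frobenius on $\Psi$ is $\prod_x(1-Q_x)$.

\subsubsection{The right hand side}
With the same constant, the trace on the right hand side is the product over $x$ of the coefficient of $T^{n_x}$ in
$$\frac1{1-T}\cdot(1-Q_xT)(1-T)\cdot\frac1{1-T}\ =\ 1+(1-Q_x)(T+T^2+\cdots).$$
The middle factor comes from the oscillator, and the outer factors come from the fibers of the resolutions. Thus the two sides have the same traces.

\subsubsection{From functions to sheaves}
Traces determine Jordan-H\"older constituents, and by Gabber's theorem they determine the constituents of each primitive part of $\gr\Psi$. This alone would leave open the possibility of extensions between them. But by Schur-Weyl duality no constituent occurs twice in a primitive part, and a pure perverse sheaf with this property is semisimple even as a Weil sheaf. The primitive parts of the two sides are therefore isomorphic, and the theorem follows.

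\subsection{Relation to earlier work}

\subsubsection{The existing proofs}
The proof in \cite{Sch1} is an induction on the defect. It constructs local models which factorize in families and embeds them into Beilinson-Drinfeld Grassmannians. It then excludes constituents on the diagonals of $X^{(k)}$, using a formula of Braverman and Gaitsgory \cite{BG2} for the cohomology of open Zastava spaces. Finally it identifies the action of the symmetric group by a separate calculation in defect $2$. The generalization to reductive groups in \cite{Sch3} also rests on factorizable local models. Campbell \cite{C} has proven a parallel formula for Whittaker sheaves.

None of these steps is needed here. A single trace identity accounts for the diagonals and for the action of the symmetric group. Apart from general theorems on $\ell$-adic sheaves, stated below, our only substantial input is Artin approximation.

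\subsubsection{Sources of the ingredients}
The theorem, the oscillators and the maps $\bar f_{n_1,k,n_2}$ are due to Schieder. The chart in Subsection~\ref{chart} is a variant of his local models, which are patterned on \cite{BFGM}. He also uses a contracting $\BG_m$-action, and our congruence with $a_x=u^{n_x}$ appears in \cite[Sec.~5.3]{Sch1}. The trace formula of Proposition~\ref{trace psi} is known as well: see \cite[Sec.~8]{Sch1}, where it is derived from \cite{BG2}, and \cite{Sch2} for general $G$. We reprove everything that we need from these articles. Our contribution is an elementary derivation of the trace formula, and the observation that it implies the whole theorem.

Computing stalks by means of cones, point counts and duality goes back to Kazhdan and Lusztig \cite{KL}. G\"ortz and Haines \cite{GH} extract Jordan-H\"older series of nearby cycles from trace functions in the setting of Shimura varieties. Our use of Weierstrass preparation is close to that of Drinfeld in \cite{Dr}.

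\subsection{Structure of the article}

Section~\ref{degeneration} introduces $\VinBun_G$ and the maps $\bar f_{n_1,k,n_2}$. Section~\ref{statement} recalls the general facts that we use and states the theorem. Section~\ref{local} identifies the singularities with cones, and Section~\ref{nearby} carries out the three steps above. In Section~\ref{intersection} we record the consequence for intersection cohomology.

\subsection{Notation and conventions}

The curve $X$ is smooth, projective and geometrically connected of genus $g$ over $\BF_q$. We put $d=\dim\Bun_G=3g-3$. Sheaves are constructible $\Ql$-complexes on schemes or stacks over $\BF_q$, with $\ell\nmid q$, and all functors are derived. In particular, an isomorphism of sheaves is an isomorphism of the underlying Weil sheaves. The word \emph{geometrically} refers to base change to $\overline\BF_q$. For perverse sheaves on stacks see \cite{LO}. We fix a square root of $q$, hence a half Tate twist, and we normalize IC-sheaves to have weight $0$.

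The letter $\kappa$ denotes a finite extension of $\BF_q$, and $Q=|\kappa|$. For a closed point $x$ of $X_\kappa$ we write $\kappa(x)$ for its residue field and $Q_x=|\kappa(x)|$. The support of a divisor $D$ is $|D|$. For a sheaf $F$ and a $\kappa$-point $z$, we denote by $\tr(F,z)$ the alternating trace of the geometric Frobenius of $\kappa$ on the stalk of $F$ at $z$.

\section{The Drinfeld-Lafforgue-Vinberg degeneration}
\label{degeneration}

\subsection{The definition}

\subsubsection{The $G$-locus and the $B$-locus}
An $S$-point of $\VinBun_G$ is a triple $(E_1,E_2,\varphi)$. Here $E_1$ and $E_2$ are rank $2$ bundles on $X\times S$ with trivialized determinants, and $\varphi\colon E_1\to E_2$ is non-zero on every geometric fiber over $S$. The function $t=\det\varphi$ defines a map to $\BA^1$. We write
$$j\colon\VinBun_{G,G}\hookrightarrow\VinBun_G,\qquad i\colon\VinBun_{G,B}\hookrightarrow\VinBun_G$$
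for the loci $t\neq0$ and $t=0$. On the first locus $E_2$ is $E_1$ with a rescaled trivialization of the determinant. Hence $\VinBun_{G,G}\cong\Bun_G\times\BG_m$ is smooth of dimension $d+1$.

\subsubsection{The defect}
At a field-valued point of $\VinBun_{G,B}$, let $M_1$ be the image of $\varphi$ and let $M_2$ be its saturation in $E_2$. These are line bundles, and $\varphi$ factors as
\begin{equation}\label{factor}
E_1\twoheadrightarrow M_1\hookrightarrow M_2\hookrightarrow E_2 .
\end{equation}
The divisor $D$ of zeroes of $M_1\to M_2$ is the \emph{defect divisor}, and $\deg D$ is the \emph{defect}.

\subsubsection{Passing to schemes}\label{schemes}
The map $\VinBun_G\to\Bun_G\times\Bun_G$ is schematic and of finite type. By the Quot scheme construction of $\Bun_G$, the stack $\VinBun_G$ is thus an increasing union of open substacks of the form $[Z/H]$, with $Z$ a scheme of finite type and $H$ a product of general linear groups. As $H$ is connected, pullback to $Z$, shifted by $[\dim H]$ and twisted by $(\frac12\dim H)$, is exact and fully faithful on perverse sheaves. It preserves weights and simple objects, and the same holds geometrically \cite[4.2.5, 4.2.6]{BBD}. In this way results stated for schemes apply to $\VinBun_G$.

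\subsection{The maps $\bar f_{n_1,k,n_2}$}

\subsubsection{Definition}
Let $\nu=(n_1,k,n_2)$ be a triple of integers with $k=n_2-n_1\geq0$. Let $W_\nu$ be the stack of chains
$$E_1\longrightarrow M_1'\longrightarrow M_2'\longrightarrow E_2,$$
where $E_1$ and $E_2$ are as above, $M_1'$ and $M_2'$ are line bundles of degrees $n_1$ and $n_2$, and all three maps are non-zero on every geometric fiber. In terms of Drinfeld's compactifications \cite{BG1},
$$W_\nu\ =\ \barBun_{B^-,n_1}\underset{\Bun_T}{\times}\bigl(X^{(k)}\times\barBun_{B,n_2}\bigr).$$
Composing the chain, and taking the zeroes of its middle arrow, we obtain maps
$$\bar f_\nu\colon W_\nu\to\VinBun_{G,B},\qquad p_\nu\colon W_\nu\to X^{(k)} .$$

\begin{lemma}\label{W}
\begin{itemize}
\item[(a)] The map $p_\nu$ is smooth of relative dimension $d-2k$, with geometrically irreducible fibers.
\item[(b)] Let $z$ be a point of $\VinBun_{G,B}$ over a field, with defect divisor $D$. The lifts of $z$ to $\coprod_\nu W_\nu$ over that field correspond to the decompositions $D=D_1+D'+D_2$ into effective divisors. The map $p_\nu$ sends such a lift to $D'$.
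\item[(c)] The map $\bar f_\nu$ is finite. A quasi-compact open substack meets the images of only finitely many $\bar f_\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix a line bundle $M$ of degree $n$, and consider the pairs consisting of a $G$-bundle $E$ and a non-zero map $M\to E$. Their deformations are governed by the complex $\fsl(E)\to M^{-1}\otimes E$ in degrees $0$ and $1$. The cokernel of this map is torsion, so the complex has no $H^2$. Thus $\barBun_{B,n}\to\Bun_T$ is smooth, of relative dimension $g-1-2n$ by Riemann-Roch.

A pair for which $M\to E$ has $l$ zeroes is the same as a divisor $\Delta\in X^{(l)}$ with an extension of $M(\Delta)^{-1}$ by $M(\Delta)$. Such pairs form an irreducible stack of dimension $g-1-2n-l$. So the locus $l=0$ is dense, and the fibers of $\barBun_{B,n}\to\Bun_T$ are geometrically irreducible. Dually, the same holds for $\barBun_{B^-,n}$, with relative dimension $g-1+2n$. Since $\Bun_{T,n_2}$ is smooth and geometrically irreducible of dimension $g-1$, this gives (a).

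(b) In the notation of \eqref{factor}, the lifts are given by $M_1'=M_1(D_1)$ and $M_2'=M_2(-D_2)$, where $D_1,D_2\geq 0$ and $D_1+D_2\leq D$.

(c) Over an $S$-point of $\VinBun_{G,B}$, the subsheaves $(M_1')^{-1}\subset E_1^\vee$ and $M_2'\subset E_2$ are parametrized by a product of two projective Quot schemes. Inside this product $W_\nu$ is cut out by requiring first that $E_1\to E_2/M_2'$ vanish, and then that the transposed map $(M_2')^{-1}\to E_1^\vee/(M_1')^{-1}$ vanish. These are closed conditions, because $X$ is proper and the targets are flat over the base. So $\bar f_\nu$ is proper, and it is finite by (b). Finally, when $E_1$ and $E_2$ vary in bounded families, $n_1$ is bounded below and $n_2$ is bounded above, while $n_1\leq n_2$.
\end{proof}

\section{Statement of the main theorem}
\label{statement}

\subsection{Preliminaries about nearby cycles and weights}

\subsubsection{Nearby cycles}
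As in \cite{Sch1}, we let $\Psi=\Psi(\IC_{\VinBun_{G,G}})$ be the unipotent nearby cycles in the perverse, self-dual normalization. Thus $\Psi$ is the usual unipotent nearby cycles complex of $\Ql$, shifted by $[d]$ and twisted by $(\frac d2)$. The logarithm $N$ of the monodromy fits into a triangle (see \cite{B}, \cite[Sec.~5]{BB})
\begin{equation}\label{triangle}
i^*j_*\Ql[d](\tfrac d2)\longrightarrow\Psi\overset N\longrightarrow\Psi(-1)\overset{+1}\longrightarrow .
\end{equation}
We denote by $\gr\Psi$ the associated graded of the monodromy filtration.

\subsubsection{Lefschetz sheaves}
By a \emph{Lefschetz sheaf} we mean a locally finite sum $F=\bigoplus_{m\in\BZ}F_m$ of perverse sheaves, with $F_m$ pure of weight $m$, together with maps $N\colon F_m\to F_{m-2}(-1)$ such that $N^m\colon F_m\to F_{-m}(-m)$ is an isomorphism for all $m\geq0$. Gabber's theorem \cite[Thm.~5.1.2]{BB} says that the monodromy filtration on the nearby cycles of a pure perverse sheaf is the weight filtration. In our normalization this means that $\gr\Psi$ is a Lefschetz sheaf.

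A Lefschetz sheaf carries a unique action of $\fsl_2$ for which $N$ is the lowering operator and $F_m$ has Cartan weight $m$. This is the \emph{Lefschetz-$\fsl_2$}. An isomorphism which respects the grading and $N$ therefore respects this action.

Let $V=\Ql(\frac12)\oplus\Ql(-\frac12)$ be the standard representation of the Lefschetz-$\fsl_2$, and put $U_m=\Sym^mV$. For $m\geq0$ the \emph{primitive part} $K_m(F)$ is defined by the exact sequence
\begin{equation}\label{primitive}
0\longrightarrow K_m(F)\longrightarrow F_{-m}\overset N\longrightarrow F_{-m-2}(-1)\longrightarrow0 .
\end{equation}
The Lefschetz decomposition \cite[Sec.~1.6]{De} is an isomorphism of Lefschetz sheaves
\begin{equation}\label{lefschetz}
F\ \cong\ \bigoplus_{m\geq0}U_m\otimes K_m(F)(-\tfrac m2).
\end{equation}

\subsubsection{Three general facts}
We will use the following standard results. In the first two, $Z$ is a scheme of finite type over $\BF_q$.
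\begin{itemize}
\item[(F1)] Two sheaves on $Z$ with the same traces at all $\kappa$-points, for all $\kappa$, have the same class in the Grothendieck group \cite[Thm.~1.1.2]{La}. This group is free on the simple perverse sheaves.
\item[(F2)] A pure perverse sheaf on $Z$ is geometrically semisimple, and its subquotients are pure of the same weight. Its subobjects correspond to the Frobenius-stable geometric subobjects \cite[5.3.8, 5.3.1, 5.1.2]{BBD}.
\item[(F3)] Let $\BG_m$ act linearly with positive weights on an affine space over an algebraically closed field. Let $F$ be a sheaf on this space whose pullbacks under the action and the projection are isomorphic. Then the restriction map from $R\Gamma(F)$ to the stalk of $F$ at the origin is an isomorphism (\cite{Sp}; see \cite[Lemma~6]{Br}).
\end{itemize}

\subsection{Picard-Lefschetz oscillators}

\subsubsection{Definition}
Let $\sym\colon X^k\to X^{(k)}$ be the quotient map, and let $\underline V$ be the constant sheaf on $X$ with fiber $V$. The \emph{Picard-Lefschetz oscillator} is
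$$\CP_k\ =\ \Lambda^{(k)}(\underline V)[k](\tfrac k2),\qquad\text{where}\quad \Lambda^{(k)}(\underline V)=\bigl(\sym_*\underline V^{\boxtimes k}\otimes\sign\bigr)^{S_k}.$$
The Lefschetz-$\fsl_2$ acts on it through $V$.

\subsubsection{Schur-Weyl duality}
A representation $\rho$ of $S_k$ defines a local system on the locus of reduced divisors in $X^{(k)}$; let $\IC(\rho)$ be its IC-extension. Since $\sym$ is finite and $X^k$ is smooth, $\CP_k=\IC(V^{\otimes k}\otimes\sign)$. For $0\leq r\leq\frac k2$ let $\rho_{k-r,r}$ be the irreducible representation whose Young diagram has two columns, of lengths $k-r$ and $r$. Schur-Weyl duality for $\SL(V)$ gives
\begin{equation}\label{schurweyl}
\CP_k\ =\ \bigoplus_{0\leq r\leq k/2}U_{k-2r}\otimes\IC(\rho_{k-r,r}).
\end{equation}
This respects Frobenius, which acts on $V$ through $\SL(V)$.

\subsection{Nearby cycles for $\VinBun_G$}

\subsubsection{Oscillators on $W_\nu$}
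For $\nu=(n_1,k,n_2)$ we put
$$\widetilde\CP_\nu\ =\ p_\nu^*\,\CP_k\,[d-2k](\tfrac{d-2k}2).$$
By Lemma~\ref{W} and its proof, this is the perverse sheaf
$$\IC_{\barBun_{B^-,n_1}}\underset{\Bun_T}\boxtimes\ \CP_k\boxtimes\IC_{\barBun_{B,n_2}}$$
of \cite[Sec.~3.3.1]{Sch1}. (The relative dimension $d-2k$ is misprinted there as $3g-3+2k$.) The theorem to be proven is the following.

\begin{theorem}[{\cite[Thm.~3.3.3]{Sch1}}]\label{main}
On $\VinBun_{G,B}$ there is an isomorphism of perverse sheaves
$$\gr\Psi(\IC_{\VinBun_{G,G}})\ \cong\ \bigoplus_\nu\bar f_{\nu,*}\,\widetilde\CP_\nu ,$$
where $\nu=(n_1,k,n_2)$ ranges over all triples of integers with $k=n_2-n_1\geq0$. It carries the monodromy action of the Lefschetz-$\fsl_2$ on the left to its action through the oscillators on the right.
\end{theorem}

From now on we denote the right hand side by $\CR$.

\section{Local models for $\VinBun_G$}
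\label{local}

\subsection{The cones}

\subsubsection{Definition}\label{cone}
Let $D=\sum n_xx$ be an effective divisor on $X_\kappa$. We define an affine scheme $C_D$ over $\BA^1_\kappa$. For a $\kappa$-algebra $R$ put $R_x=\kappa(x)\otimes_\kappa R$. An $R$-point of $C_D$ consists of an element $t\in R$ and, for each $x\in|D|$, polynomials $a_x,b_x,c_x\in R_x[u]$ such that $a_x$ is monic of degree $n_x$, the polynomials $b_x$ and $c_x$ have degree $<n_x$, and
\begin{equation}\label{congruence}
b_xc_x\ \equiv\ t\pmod{a_x}.
\end{equation}
The \emph{vertex} $o\in C_D(\kappa)$ is the point $t=0$, $a_x=u^{n_x}$, $b_x=c_x=0$.

\subsubsection{The contraction}\label{contraction}
Choose a common multiple $w>0$ of the $n_x$. Let $\lambda\in\BG_m$ act by
$$t\mapsto\lambda^{2w}t,\qquad h(u)\mapsto\lambda^{w}\,h(\lambda^{-w/n_x}u)\quad\text{for }h=a_x,b_x,c_x .$$
This keeps $a_x$ monic and preserves \eqref{congruence}. For $l<n_x$ the coefficient of $u^l$ has weight $w(1-l/n_x)>0$. So $C_D$ is an invariant closed subscheme of an affine space with positive weights, whose origin is $o$.

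\subsubsection{The open part}\label{open}
Let $C_D^\times\subset C_D$ be the locus $t\neq0$. There \eqref{congruence} says that $b_x$ is invertible modulo $a_x$, and it determines $c_x$. So $C_D^\times$ is the open subscheme of the affine space with coordinates $(t,a_x,b_x)$ on which $t\neq0$ and each pair $(a_x,b_x)$ is coprime. In particular it is smooth of dimension $2\deg D+1$.

\subsection{A chart}\label{chart}

\subsubsection{Definition}
Fix a line bundle $L$ on $X_\kappa$. An $S$-point of $Y_L$ is an $S$-point $(E_1,E_2,\varphi)$ of $\VinBun_G$, together with a subbundle map $L\to E_1$ and a quotient line bundle $E_2\to L'$, such that the composite $a\colon L\to L'$ is non-zero on every geometric fiber. The zeroes of $a$ form a relative effective divisor $A\subset X\times S$, and $a$ identifies $L'$ with $L(A)$.

The groups $H^1(X_\kappa,L^{-1}\otimes E_1)$ and $H^1(X_\kappa,L'^{\otimes2})$ contain the obstructions to extending $L\to E_1$ and $E_2\to L'$ over a deformation of $(E_1,E_2,\varphi)$. The other conditions in the definition are open. Hence the forgetful map $Y_L\to\VinBun_G$ is smooth at any $\kappa$-point at which these two groups vanish.

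\begin{lemma}\label{equations}
Over $\BA^1$, the stack $Y_L$ is isomorphic to the scheme of quadruples $(A,b,c,t)$, where $A$ is an effective divisor, $b$ and $c$ are sections of $L^{2}(A)|_A$ and of its inverse, and $bc=t$ in $\CO_A$.
\end{lemma}

\begin{proof}
Locally on $X\times S$, choose splittings $E_1=L\oplus L^{-1}$ and $E_2=L'\oplus L'^{-1}$ compatible with the determinants. Then
$$\varphi=\begin{pmatrix}a&b\\-c&e\end{pmatrix},\qquad ae+bc=t .$$
A change of the two splittings is given by a pair of arbitrary local sections $\beta$ of $L^2$ and $\gamma$ of $L'^{-2}$, and it replaces $(b,c)$ by $(b+a\beta,\,c+a\gamma)$. So the restrictions of $b$ and $c$ to $A$ are globally defined, and their product is $t$.

Conversely, given $(A,b,c,t)$, lift $b$ and $c$ locally. As $a$ is not a zero divisor, there is a unique $e$ with $ae+bc=t$, and the matrix above gives the required data locally. For the same reason two choices of lifts differ by a unique pair $(\beta,\gamma)$, and the corresponding change of splittings carries one matrix to the other. By uniqueness these identifications satisfy the cocycle condition, so the local data glue. The two constructions are mutually inverse.
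\end{proof}

\subsection{The singularities are cones}

\begin{proposition}\label{model}
Let $z\in\VinBun_{G,B}(\kappa)$ have defect divisor $D$. There is a $\kappa$-scheme with a $\kappa$-point, and with smooth maps over $\BA^1$ to $\VinBun_G$ and to $C_D$, which send that point to $z$ and to $o$.
\end{proposition}

\begin{proof}
We first lift $z$ to a suitable chart. Write $\varphi$ as in \eqref{factor}. By the Chinese remainder theorem, the fibers of a line subbundle $L\subset E_1$ can be prescribed at finitely many closed points. We require $L$ to differ from $\ker\varphi$ on a non-empty finite set containing $|D|$, and to agree with $\ker\varphi$ at many other points. Then the divisor $A_1$ of zeroes of $L\to M_1$ is disjoint from $D$, and $\deg L=\deg M_1-\deg A_1$ is as negative as we wish. In the same way we choose $E_2\to L'$ so that the divisor $A_2$ of zeroes of $M_2\to L'$ is disjoint from $D+A_1$, and $\deg L'$ is as large as we wish.

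We obtain a point $y\in Y_L(\kappa)$ at which $Y_L\to\VinBun_G$ is smooth. Its divisor is $A_1+D+A_2$, which we write as $\sum n_xx$. Along the subscheme $D$ the map $\varphi$ vanishes, and hence so do $b$ and $c$. At a point of $A_1$ the composite $E_1\to L'$ is surjective while $a$ vanishes, so $b$ is invertible. Dually, $c$ is invertible at the points of $A_2$.

Next we describe the deformations of $y$ over an Artin local $\kappa$-algebra $R$ with residue field $\kappa$. At each point $x$ of $A_1+D+A_2$, identify the completed local ring of $X_\kappa$ with $\kappa(x)[[u]]$ and trivialize $L$ over it. By Weierstrass preparation, a deformation of the divisor $n_xx$ is the same as a monic polynomial $a_x\in R_x[u]$ lifting $u^{n_x}$. This polynomial trivializes $\CO(A)$ at $x$. By Lemma~\ref{equations}, a deformation of $y$ is therefore an element $t$ of the maximal ideal of $R$, together with solutions $(a_x,b_x,c_x)$ of \eqref{congruence} which lift those of $y$.

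The data at the points of $D$ form precisely a deformation of $o$ in $C_D$. At a point of $A_1$ the congruence determines $c_x$ and leaves $a_x$ and $b_x$ free. At a point of $A_2$ it determines $b_x$ and leaves $a_x$ and $c_x$ free. Hence the completed local rings of $Y_L$ at $y$ and of $C_D\times\BA^{2\deg(A_1+A_2)}$ at $(o,0)$ are isomorphic as $\kappa[t]$-algebras.

By Artin approximation \cite[Cor.~2.6]{A}, two pointed schemes of finite type over $\BA^1_\kappa$ with such an isomorphism have a common \'etale neighborhood over $\BA^1_\kappa$, with the same residue field. After shrinking, this neighborhood is the required scheme.
\end{proof}

\section{Nearby cycles}
\label{nearby}

\subsection{The trace of the nearby cycles}

\begin{proposition}\label{trace psi}
If $z\in\VinBun_{G,B}(\kappa)$ has defect divisor $D$, then
$$\tr(\Psi,z)\ =\ (-Q^{-1/2})^d\prod_{x\in|D|}(1-Q_x).$$
\end{proposition}

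\begin{proof}
The triangle \eqref{triangle} gives $(1-Q)\tr(\Psi,z)=(-Q^{-1/2})^d\tr(j_*\Ql,z)$. By Proposition~\ref{model} and smooth base change, the stalk of $j_*\Ql$ at $z$ is the stalk at $o$ of the direct image of $\Ql$ under $C_D^\times\hookrightarrow C_D$. This direct image is equivariant for the action of Subsection~\ref{contraction}, again by smooth base change. By (F3) its stalk at $o$ is the geometric cohomology $H^*(C_D^\times)$, compatibly with Frobenius. So we must show that
\begin{equation}\label{goal}
\tr\bigl(\Frob,H^*(C_D^\times)\bigr)\ =\ (1-Q)\prod_{x\in|D|}(1-Q_x).
\end{equation}

Over a field with $P$ elements there are $P^{2n}$ pairs $(a,b)$ with $a$ monic of degree $n$ and $\deg b<n$. Let $\pi_n$ of them be coprime. Sorting all pairs by their monic greatest common divisor gives $P^{2n}=\sum_{l=0}^nP^l\pi_{n-l}$. Subtracting $P$ times the same identity for $n-1$, we get $\pi_n=P^{2n}(1-P^{-1})$ for $n\geq1$.

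Put $\delta=2\deg D+1$, and let $\kappa_m$ be the extension of $\kappa$ of degree $m$. By Subsection~\ref{open} and the Lefschetz trace formula,
$$\tr\bigl(\Frob^m,H^*_c(C_D^\times)\bigr)\ =\ Q^{m\delta}\,(1-Q^{-m})\prod_y\bigl(1-|\kappa_m(y)|^{-1}\bigr),$$
where $y$ ranges over the closed points of $D_{\kappa_m}$. Let $\sigma$ be the permutation matrix of Frobenius on the set consisting of the geometric points of $D$ and one additional fixed point. The points $y$ are the orbits of $\sigma^m$ on the geometric points of $D$. So the formula reads
$$\tr\bigl(\Frob^m,H^*_c(C_D^\times)\bigr)\ =\ Q^{m\delta}\det\bigl(1-(Q\sigma)^{-m}\bigr).$$
Both sides are linear combinations of $m$-th powers of fixed non-zero numbers. They agree for all $m\geq1$, hence for all $m\in\BZ$. Since $C_D^\times$ is smooth of dimension $\delta$, Poincar\'e duality and the case $m=-1$ yield
$$\tr\bigl(\Frob,H^*(C_D^\times)\bigr)\ =\ Q^\delta\tr\bigl(\Frob^{-1},H^*_c(C_D^\times)\bigr)\ =\ \det(1-Q\sigma).$$
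This is \eqref{goal}.
\end{proof}

\subsection{The trace of the oscillators}

\begin{proposition}\label{trace R}
For every $z\in\VinBun_{G,B}(\kappa)$ we have $\tr(\CR,z)=\tr(\Psi,z)$.
\end{proposition}

\begin{proof}
Let $D'\in X^{(k)}(\kappa)$. By definition, the stalk of $\Lambda^{(k)}(\underline V)$ at $D'$ is the part of multidegree $D'$ in the exterior algebra of $\bigoplus_{y\in X(\bar\kappa)}V$. The two Frobenius eigenvectors of $V$, with eigenvalues $Q^{\pm1/2}$, give a basis of monomials of this stalk. It is indexed by the pairs $(\Sigma_+,\Sigma_-)$ of reduced divisors over $\bar\kappa$ with $\Sigma_++\Sigma_-=D'$.

Frobenius permutes these monomials up to scalars, so only pairs defined over $\kappa$ contribute to the trace. If a reduced divisor $\Sigma$ over $\kappa$ consists of $l$ closed points, put $\mu(\Sigma)=(-1)^l$. Frobenius permutes the geometric points of $\Sigma$ with sign $(-1)^{\deg\Sigma}\mu(\Sigma)$. Hence
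$$\tr\bigl(\Lambda^{(k)}(\underline V),D'\bigr)\ =\ (-1)^k\sum_{\Sigma_++\Sigma_-=D'}\mu(\Sigma_+)\,\mu(\Sigma_-)\,Q^{(\deg\Sigma_+-\deg\Sigma_-)/2}.$$
The shift and twist in $\widetilde\CP_\nu$ multiply this by $(-Q^{-1/2})^{d-k}$. Let $D=\sum n_xx$ be the defect divisor of $z$. Summing over the lifts of $z$ by Lemma~\ref{W}(b),(c), we find
$$\tr(\CR,z)\ =\ (-Q^{-1/2})^d\sum_{D_1+\Sigma_++\Sigma_-+D_2=D}\mu(\Sigma_+)\,\mu(\Sigma_-)\,Q^{\deg\Sigma_+}.$$
The sum is a product over $x\in|D|$. The factor at $x$ is the coefficient of $T^{n_x}$ in
$$\frac{(1-Q_xT)(1-T)}{(1-T)^2}\ =\ \frac{1-Q_xT}{1-T},$$
which is $1-Q_x$ because $n_x\geq1$. Now compare with Proposition~\ref{trace psi}.
\end{proof}

\subsection{Multiplicity one}

For $\nu=(n_1,k,n_2)$ and $0\leq r\leq\frac k2$ put
$$\CS_{\nu,r}\ =\ \bar f_{\nu,*}\,p_\nu^*\IC(\rho_{k-r,r})[d-2k](\tfrac{d-2k}2).$$

\begin{lemma}\label{simple}
The $\CS_{\nu,r}$ are geometrically simple perverse sheaves, pure of weight $0$. No two of them are geometrically isomorphic.
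\end{lemma}

\begin{proof}
Since $p_\nu$ is smooth and $\bar f_\nu$ is finite, both operations preserve purity and commute with IC-extension. The fibers of $p_\nu$ are geometrically irreducible, so the $S_k$-torsor over the locus of reduced divisors remains geometrically irreducible after pullback by $p_\nu$. The $\rho_{k-r,r}$ therefore define geometrically irreducible and pairwise non-isomorphic local systems on any sufficiently small dense open substack of $W_\nu$.

Let $W_\nu^\circ\subset W_\nu$ be the dense open substack on which the two outer arrows of the chain have no zeroes. By Lemma~\ref{W}(b), a geometric point of $W_\nu^\circ$ maps to a point of defect $k$ and is alone in its fiber, while all other points of $W_\nu$ map to points of larger defect. Hence, away from the closed set $\bar f_\nu(W_\nu\setminus W_\nu^\circ)$, the map $\bar f_\nu$ is finite and injective on geometric points. There it is a universal homeomorphism onto its image, which does not change the category of sheaves. So for fixed $\nu$ the $\CS_{\nu,r}$ are geometrically simple and distinct.

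Finally, the support of $\CS_{\nu,r}$ determines $\nu$, since $n_1$ and $n_2$ are the degrees of $M_1$ and $M_2$ at its generic point.
\end{proof}

By \eqref{schurweyl} we have $\CR=\bigoplus_{\nu,r}U_{k-2r}\otimes\CS_{\nu,r}$, and this sum is locally finite by Lemma~\ref{W}(c). Thus $\CR$, with its action of $\fsl_2$, is a Lefschetz sheaf, and
\begin{equation}\label{primitive R}
K_m(\CR)\ =\ \bigoplus_{\nu,r\,:\ k-2r=m}\CS_{\nu,r}(\tfrac m2).
\end{equation}

\subsection{From functions to sheaves}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $F=\gr\Psi$. By \eqref{lefschetz} it suffices to show that $K_m(F)\cong K_m(\CR)$ for each $m\geq0$. Exhaust $\VinBun_{G,B}$ by open substacks $\CU_1\subset\CU_2\subset\cdots$ of the form $[Z/H]$, as in Subsection~\ref{schemes}. We first construct an isomorphism over one of them, and for this we may pull back to the scheme $Z$.

By Proposition~\ref{trace R} and (F1), the sheaves $F$ and $\CR$ have the same class in the Grothendieck group of $Z$. Separating the simple constituents by weight, we see that their graded pieces of each degree have the same class. By \eqref{primitive}, so do $K_m(F)$ and $K_m(\CR)$.

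It follows from \eqref{primitive R} and Lemma~\ref{simple} that the geometric constituents of $K_m(F)$ have multiplicity one. Moreover $K_m(F)$ is pure, hence geometrically semisimple by (F2). So every subobject of $K_m(F)$ has a \emph{unique} geometric complement. Being unique, this complement is stable under Frobenius, and by (F2) it is defined over $\BF_q$. Therefore $K_m(F)$ is semisimple. The sheaf $K_m(\CR)$ is semisimple as well and has the same class, so the two are isomorphic.

It remains to glue. Over each $\CU_l$, the non-zero summands of \eqref{primitive R} are geometrically simple and pairwise non-isomorphic. So an automorphism of $K_m(\CR)|_{\CU_l}$ acts by a scalar on each summand, and it extends to $\CU_{l+1}$. We can thus modify the isomorphism over $\CU_{l+1}$ so that it restricts to the one already chosen over $\CU_l$. Since morphisms of perverse sheaves glue, we obtain the desired isomorphism on $\VinBun_{G,B}$.
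\end{proof}

\section{Intersection cohomology}
\label{intersection}

\subsection{The restriction to the $B$-locus}

The primitive parts found above also give the description of the IC-sheaf in \cite[Thm.~3.4.1]{Sch1}, by the same deduction as there.

\begin{corollary}
The associated graded of the weight filtration on the perverse sheaf $i^*\IC_{\VinBun_G}[-1](-\frac12)$ is isomorphic to
$$\bigoplus_{\nu}\ \bigoplus_{0\leq r\leq k/2}\CS_{\nu,r}(\tfrac k2-r).$$
\end{corollary}

\begin{proof}
By Proposition~\ref{trace psi} the stalk of $\Psi$ at every $\kappa$-point is non-zero. So the $G$-locus is dense, and $\IC_{\VinBun_G}=j_{!*}\IC_{\VinBun_{G,G}}$. For a perverse sheaf $P$ on the $G$-locus one has $i^*j_{!*}P[-1]={}^pH^{-1}(i^*j_*P)$, see \cite[4.1.12]{BBD}. The triangle \eqref{triangle} therefore identifies $i^*\IC_{\VinBun_G}[-1](-\frac12)$ with the kernel of $N$ on $\Psi$. The associated graded of this kernel is $\bigoplus_mK_m(\gr\Psi)$ by \cite[1.6.6]{De}. The claim now follows from Theorem~\ref{main} and \eqref{primitive R}.
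\end{proof}

\end{document}
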